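\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title{On the embedding conjectures for permutation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumeister, Haase, Nill, and Paffenholz conjectured that every $d$-dimensional
permutation polytope is combinatorially equivalent to the polytope of a group of
degree at most~$2d$. It is proved that degree greater than $d^{1.26}$ may be
necessary. For the strong form of the conjecture, which concerns stably equivalent
representations, the trivial bound $d(d+1)$ is shown to have the best possible
exponent.
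\end{abstract}

\maketitle

\section{Introduction}

The \emph{permutation polytope} $P(G)$ of a group $G\le\sym(n)$ is the convex hull
of the permutation matrices of its elements. The classical example is the Birkhoff
polytope $B_n=P(\sym(n))$ of doubly stochastic matrices. For an arbitrary~$G$, the
dimension and the graph of $P(G)$ were studied by Guralnick and
Perkinson~\cite{GP}, and a systematic theory was begun by Baumeister, Haase, Nill,
and Paffenholz~\cite{BHNP}. Later work includes a comparison of the notions of
equivalence for these polytopes~\cite{BG} and a characterization of the groups whose
polytope has the face lattice of~$B_n$~\cite{BL}.

Groups of very different degrees can have the same polytope. Two permutation
representations of a group are called \emph{stably equivalent} if they have the same
set of nontrivial irreducible constituents. In this case their polytopes are
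affinely equivalent, and hence \emph{combinatorially equivalent}, i.e., they have
isomorphic face lattices. To classify the permutation polytopes of a given
dimension, one would like to know how large a degree is really needed. For the faces
of Birkhoff polytopes, Billera and Sarangarajan~\cite{BS} proved that every
combinatorial type of dimension $d$ occurs already in~$B_{2d}$. Two analogous
statements were proposed in~\cite[Section~5]{BHNP}.\smallskip

\emph{Weak embedding conjecture.} Every permutation polytope of dimension $d\ge1$ is
combinatorially equivalent to the polytope of a group of degree at
most~$2d$.\smallskip

\emph{Strong embedding conjecture.} Every permutation representation whose polytope
has dimension $d\ge 1$ is stably equivalent to one of degree at
most~$2d$.\smallskip

The second statement implies the first, and both were checked in~\cite{BHNP} for
$d\le4$. We show that both are false and cannot be repaired by changing the
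constant. To our knowledge, no counterexample to either of them was known.

\begin{theorem}\label{weak}
Let $c<\log_34=1.2618\ldots$. There are permutation polytopes $P$ of arbitrarily
large dimension $d$ such that every permutation group whose polytope is
combinatorially equivalent to $P$ has degree greater than~$d^{\,c}$.
\end{theorem}

For the strong conjecture, we find the exact exponent.

\begin{theorem}\label{strong}
Every permutation representation whose polytope has dimension $d\ge1$ is stably
equivalent to one of degree at most $d(d+1)$. For every $c<2$, there are permutation
representations with arbitrarily large $d$ that are not stably equivalent to any
permutation representation of degree at most~$d^{\,c}$.
\end{theorem}

The two theorems are proved in Sections~\ref{secweak} and~\ref{secstrong}. In both
constructions, the group has an abelian normal subgroup of small index that is
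transitive on every orbit. This property passes to stably equivalent
representations, and it prevents a large orbit from being replaced by several small
ones. The orbits are chosen so that they share most of their constituents, although
none of them can be omitted. In Section~\ref{secstrong}, this is achieved with
integer points on a sphere, a device that goes back to Behrend~\cite{Beh}.

Theorem~\ref{weak} has an additional difficulty: the competing group is not assumed
to be isomorphic to ours. As in the work of Baumeister and Ladisch~\cite{BL}, we use
the fact that its left and right multiplications are automorphisms of the face
lattice. Section~\ref{secaffine} gives a condition under which the face lattice
determines the affine structure of the polytope. In our examples, the affine
structure in turn determines the group.

All groups and the sets on which they act are finite, and actions are written on the
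left. We refer to~\cite{Zie} for polytopes and to~\cite{Ser} for representations.

\section{The space of affine functions}\label{secaffine}

We write $[\mathcal S]$ for the number that is $1$ if the statement $\mathcal S$ is
true and $0$ otherwise. Let a group $G$ act on a nonempty set~$\Omega$. Denote by
$U(G,\Omega)$ the real span of the functions
\begin{equation}\label{gen}
g\mapsto[g\alpha=\beta],\qquad \alpha,\beta\in\Omega .
\end{equation}
The nonzero functions~\eqref{gen} are the indicators of the left cosets of the point
stabilizers. The space $U(G,\Omega)$ contains the constants and is invariant under
the left and right multiplications of~$G$. Its complexification is the direct sum of
the spaces of matrix coefficients of the distinct irreducible constituents
of~$\C\Omega$. Hence two actions of $G$ are stably equivalent if and only if they
give the same space.

For $G\le\sym(\Omega)$, we put $U(G)=U(G,\Omega)$ and identify $G$ with the vertex
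set of~$P(G)$. Then $U(G)$ consists of the restrictions of the affine functions to
the vertices, so
\begin{equation}\label{dim}
\dim P(G)=\dim U(G)-1<|G|.
\end{equation}
The indicators of the left cosets of one subgroup are linearly independent.
Therefore
\begin{equation}\label{orbit}
|\Delta|\le\dim P(G)+1\quad\text{for every orbit }\Delta\text{ of }G.
\end{equation}

A \emph{coface} of $P(G)$ is the support of a nonzero nonnegative function
in~$U(G)$. The cofaces are exactly the nonempty complements of the vertex sets of
the faces. Thus a combinatorial equivalence is a bijection between the vertex sets
that preserves the cofaces in both directions.

\begin{lemma}\label{linear}
Let $G$ and $G'$ be permutation groups whose underlying sets are identified by a
combinatorial equivalence between $P(G)$ and $P(G')$. Suppose that $U(G)$ equals the
span of the indicators of the cofaces of minimum size. Then $U(G')=U(G)$.
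\end{lemma}

\begin{proof}
The left multiplications of $G'$ permute the cofaces. By the hypothesis, they leave
$U(G)$ invariant. A point stabilizer $H$ of $G'$ is a coface, so it is the support
of a nonnegative function $u\in U(G)$. The function $g\mapsto\sum_{h\in H}u(hg)$,
with the products taken in $G'$, belongs to $U(G)$. It is a positive constant on $H$
and is zero elsewhere. Hence $U(G)$ contains the indicators of $H$ and of its left
cosets, and so $U(G')\subseteq U(G)$. Combinatorially equivalent polytopes have the
same dimension, and the lemma follows from~\eqref{dim}.
\end{proof}

\begin{lemma}\label{normal}
Let $G$ act on $\Omega$, and let $A$ be an abelian normal subgroup of $G$ that is
transitive on every orbit of~$G$. Then
\begin{enumerate}
\item[(i)] every function in $U(G,\Omega)$ has the same sum over all cosets of~$A$;
\item[(ii)] if $\Delta$ is an orbit of a stably equivalent action and $N$ is the
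kernel of $A$ on~$\Delta$, then $N$ is normal in $G$ and $A/N$ is regular
on~$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the function~\eqref{gen} over any coset of $A$ is $|A|/|G\alpha|$ if
$\beta\in G\alpha$, and zero otherwise. This proves~(i). For $\delta\in\Delta$, the
indicator of $G_\delta$ lies in $U(G,\Omega)$. By~(i), the subgroup $G_\delta$ meets
every coset of $A$, so $A$ is transitive on~$\Delta$. Since $A$ is abelian, $A/N$ is
regular. Finally, $N$ is the intersection of $A$ with the kernel of $G$ on~$\Delta$.
\end{proof}

We also need a bound on the support of a function on $\F_3^M$. Results of this kind
are known, see, e.g.,~\cite{VV}; we include a proof. We say that
$f:\F_3^M\to\R$ has \emph{degree at most~$m$} if it is a sum of functions each of
which depends on at most $m$ coordinates. An \emph{$m$-subcube} is a subset of
$\F_3^M$ obtained by fixing the values of exactly $m$ coordinates.

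\begin{lemma}\label{support}
Let $0\le m\le M$, and let $f:\F_3^M\to\R$ be a nonzero function of degree at
most~$m$. Then the support of $f$ has at least $3^{M-m}$ points. If equality holds,
then $f$ is a multiple of the indicator of an $m$-subcube.
\end{lemma}

\begin{proof}
The cases $m=0$ and $m=M$ are clear. Let $0<m<M$ and use induction on~$M$. Fixing
the last coordinate gives three functions $f_0,f_1,f_2$ on $\F_3^{M-1}$. They have
degree at most $m$, and their differences have degree at most $m-1$.

If one of the $f_j$ is zero, then all three have degree at most $m-1$. Each nonzero
one has support of size at least $3^{M-m}$. In the case of equality for~$f$, exactly
one is nonzero, and it is a multiple of the indicator of an $(m-1)$-subcube, as
required.

Otherwise each $f_j$ has support of size at least $3^{M-1-m}$, which gives the
bound. In the case of equality, each $f_j$ is a multiple of the indicator of an
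$m$-subcube. Then $f_i-f_j$ has support of size at most
$2\cdot3^{M-1-m}<3^{M-m}$ and degree at most $m-1$. By induction it is zero. Thus
$f_0=f_1=f_2$, and the statement follows.
\end{proof}

\section{Proof of Theorem~\ref{weak}}\label{secweak}

Fix an integer $k\ge9$ and put $M=2^{k-1}$ and $m=3M/4$. Let $Q$ be an elementary
abelian group of order~$2^k$, and let $Q^*$ be its group of characters. We choose
distinct nontrivial characters $\eps_1,\ldots,\eps_M:Q\to\{\pm1\}$ such that
\begin{equation}\label{rigid}
\text{no nontrivial automorphism of $Q^*$ preserves the set }
\{\eps_1,\ldots,\eps_M\}.
\end{equation}
Such a choice exists. Indeed, a nontrivial automorphism fixes at most half of the
elements of $Q^*$, so it has at most $3\cdot2^{k-2}$ cycles. Hence at most
$2^{k^2+3\cdot2^{k-2}}$ subsets are preserved by some nontrivial automorphism. The
number of available subsets is $\binom{2^k-1}{M}\ge2^{2^k-k-1}$, which is larger,
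because $2^{k-2}>k^2+k+1$. Note that the $\eps_i$ generate~$Q^*$, since a proper
subgroup has fewer than $M$ nontrivial elements.

Let $A=\F_3^M$, and let $G=A\rtimes Q$ be the group in which the element $(a,q)$
acts on $\F_3^M$ by
$$
x_i\mapsto\eps_i(q)x_i+a_i,\qquad i=1,\ldots,M.
$$
The action on the $i$th coordinate is an epimorphism
$\pi_i:G\to\AGL(1,3)=\sym(3)$, and the homomorphism $\pi=(\pi_1,\ldots,\pi_M)$ is
injective. We regard $\eps_i$ also as a function on~$G$; it is the sign of~$\pi_i$.
For every $T\subseteq\{1,\ldots,M\}$, the group $G$ acts on~$\F_3^T$. We view $G$ as
a permutation group on the disjoint union
$$
\Omega=\bigsqcup_{|S|=m}\F_3^S .
$$
The subgroup $A$ is transitive on each orbit, so Lemma~\ref{normal} applies.
Theorem~\ref{weak} will follow from the exact statement below.

\begin{theorem}\label{exact}
Let $G'\le\sym(\Omega')$ be a group such that $P(G')$ is combinatorially equivalent
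to~$P(G)$. Then $G'\cong G$ and $|\Omega'|\ge|\Omega|=\binom Mm3^m$.
\end{theorem}

\begin{proof}
Put $U=U(G)$, $U_T=U(G,\F_3^T)$, and $U_i=U_{\{i\}}$. Every map $\{\pm1\}\to\F_3$
has the form $e\mapsto y-ex$ with $x,y\in\F_3$. Hence the functions~\eqref{gen}
spanning $U_T$ are exactly the functions
\begin{equation}\label{box}
(a,q)\mapsto\prod_{i\in T}\bigl[a_i=c_i(\eps_i(q))\bigr],
\qquad c_i:\{\pm1\}\to\F_3 .
\end{equation}
If $|T|=m$, we call the support of such a function a \emph{box of type~$T$}. Each
box has $3^{M-m}|Q|$ elements, and the indicators of the boxes span~$U$.

Let $E_S$ be the operator that averages a function of $(a,q)$ over all $a_i$ with
$i\notin S$. By~\eqref{box}, it is the identity on $U_S$ and maps $U_T$ into
$U_{S\cap T}$. Since $U_{S\cap T}$ is contained in both $U_S$ and $U_T$, we obtain
\begin{equation}\label{meet}
U_S\cap U_T=U_{S\cap T}.
\end{equation}
The spaces $U_T$ are pairwise distinct, because $U_T$ contains a function depending
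on $a_i$ if and only if $i\in T$.\smallskip

{\bf Claim 1.} {\it The cofaces of $P(G)$ of minimum size are exactly the boxes.}

\begin{proof}
Let $u\in U$ be nonzero and nonnegative. For each $q\in Q$, the function
$u_q=u(\cdot,q)$ on $A$ has degree at most~$m$. By Lemma~\ref{normal}(i), all the
$u_q$ have the same positive sum. So the support of $u$ has at least $3^{M-m}|Q|$
elements by Lemma~\ref{support}.

Suppose that equality holds. Then each $u_q$ is a multiple of the indicator of an
$m$-subcube, and the factor does not depend on~$q$. We may assume that it is~$1$.
Let the subcube be given by the conditions $a_i=b_i(q)$ for $i\in S(q)$. Then
$$
(E_{\{i\}}u)(a,q)=
\begin{cases}
3^{1-m}\,[a_i=b_i(q)]&\text{if }i\in S(q),\\
3^{-m}&\text{otherwise.}
\end{cases}
$$
This function lies in $U_i$, so it depends on $q$ only through~$\eps_i(q)$.
Therefore $\eps_i(q)$ determines whether $i\in S(q)$, and if so, it
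determines~$b_i(q)$. In particular, $[i\in S(q)]=\alpha_i+\beta_i\eps_i(q)$ for some
real $\alpha_i,\beta_i$. Summing over $i$ gives
$$
m=\sum_i\alpha_i+\sum_i\beta_i\eps_i(q)\qquad\text{for all }q\in Q.
$$
Distinct characters are linearly independent, so all the $\beta_i$ are zero. Thus
$S(q)$ does not depend on $q$, and the support of $u$ is a box.
\end{proof}

Let $R_i$ be the algebra generated by $U_i$ under pointwise multiplication. It
consists of all real functions on $G$ that are constant on the fibers of~$\pi_i$.
The sign is the only irreducible character of $\sym(3)$ that is missing from the
natural representation. Hence, for the standard inner product on $\R^G$,
\begin{equation}\label{orth}
R_i=U_i\oplus\R\eps_i\quad\text{is an orthogonal decomposition.}
\end{equation}

{\bf Claim 2.} {\it If a permutation $\gamma$ of the set $G$ leaves $U$ invariant,
then it leaves each of the spaces $U_i$, $R_i$, and $\R\eps_i$ invariant.}

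\begin{proof}
By Claim~1, $\gamma$ permutes the boxes. Call two boxes adjacent if they share
exactly half of their elements. Boxes of different types share at most a third of
their elements, because this is so in every coset of~$A$. Boxes of the same type
that differ in a single value $c_i(e)$ in~\eqref{box} are adjacent, because $\eps_i$
takes each of its two values on half of~$Q$. So the connected components of this
graph are the sets of boxes of a fixed type. It follows that $\gamma$ permutes the
spaces $U_S$ with $|S|=m$.

Since $m<M$, formula~\eqref{meet} shows that the intersections of these spaces are
exactly the $U_T$ with $|T|\le m$. The minimal ones that properly contain
$U_\varnothing$ are the~$U_i$. Thus $\gamma$ takes $U_i$ to $U_{\sigma(i)}$ for some
$\sigma\in\sym(M)$. It preserves pointwise products and the inner product. Hence it
takes $R_i$ to $R_{\sigma(i)}$ and, by~\eqref{orth}, takes $\eps_i$ to
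$\pm\eps_{\sigma(i)}$.

A product of some of the $\eps_i$ is the trivial character if and only if it is a
constant function. Therefore $\sigma$ preserves all multiplicative relations among
the~$\eps_i$, and the map $\eps_i\mapsto\eps_{\sigma(i)}$ extends to an automorphism
of~$Q^*$. By~\eqref{rigid}, $\sigma$ is the identity.
\end{proof}

Identify the sets $G'$ and $G$ by a combinatorial equivalence. By Claim~1 and
Lemma~\ref{linear}, we have $U(G')=U$.\smallskip

{\bf Claim 3.} {\it There is a group isomorphism $\varphi:G'\to G$ such that the map
$u\mapsto u\circ\varphi$ takes $U$ onto~$U$.}

\begin{proof}
The left and right multiplications of $G'$ leave $U$ invariant, so Claim~2 applies
to them. Since they preserve $R_i$, they permute the fibers of~$\pi_i$. These fibers
are therefore the cosets of a normal subgroup $K_i$ of index $6$ in~$G'$.

Let $(a_0,q_0)$ be the identity element of $G'$, and put
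$\eps_i'(a,q)=\eps_i(qq_0)$. This function spans the invariant line $\R\eps_i$ and
equals $1$ at the identity of~$G'$. Hence it is a linear character of $G'/K_i$ of
order~$2$.

Suppose that $G'/K_i$ is cyclic, and let $\theta$ be a linear character of it of
order~$6$. Then $\theta^3=\eps_i'$, and $\theta$ lies in the complexification of
$U_i$ by~\eqref{orth}. Since $U_i\subseteq U(G')$, the character $\theta$ is a
constituent of~$\C\Omega'$. By Frobenius reciprocity, it is trivial on some point
stabilizer of~$G'$. The same is then true of $\theta^3$, so $\theta^3$ is also a
constituent and $\eps_i\in U$. This contradicts Lemma~\ref{normal}(i), because
$\eps_i$ equals $1$ on some cosets of $A$ and $-1$ on the others.

Thus there is an epimorphism $\pi_i':G'\to\sym(3)$ with kernel~$K_i$. Its sign is
$\eps_i'$, as $\sym(3)$ has only one nontrivial linear character. The space of
functions~\eqref{gen} for the action $\pi_i'$ is the orthogonal complement of
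$\eps_i'$ in~$R_i$, that is,~$U_i$.

The homomorphism $\pi'=(\pi_1',\ldots,\pi_M')$ has the same fibers as $\pi$, so it
is injective. The group $\pi(G)$ consists of all elements of $\sym(3)^M$ whose tuple
of signs is $(\eps_1(q),\ldots,\eps_M(q))$ for some $q\in Q$. By the definition of
the $\eps_i'$, it contains~$\pi'(G')$, and the two groups have the same order. So
$\varphi=\pi^{-1}\circ\pi'$ is an isomorphism from $G'$ onto $G$, and
$\pi_i\circ\varphi=\pi_i'$. It follows that $u\mapsto u\circ\varphi$ takes each
$U_i$ onto itself. Since $U$ is spanned by the products $\prod_{i\in S}u_i$ with
$|S|=m$ and $u_i\in U_i$, the claim is proved.
\end{proof}

Let $G$ act on $\Omega'$ through~$\varphi^{-1}$. By Claim~3, $U(G,\Omega')=U$. Take
an orbit $\Delta\subseteq\Omega'$, and let $N$ be the kernel of $A$ on it. By
Lemma~\ref{normal}(ii), $N$ is a $Q$-submodule of~$A$. The module $A$ is a direct
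sum of pairwise nonisomorphic one-dimensional modules, so
$$
N=\{a\in A:\ a_i=0\text{ for all }i\in T\}
$$
for some set $T=T(\Delta)$. By the same lemma, $|\Delta|=3^{|T|}$, and the
restrictions to $A$ of the functions in $U(G,\Delta)$ are all the functions of the
coordinates in~$T$. One of them is the indicator of~$N$. It has degree at most $m$,
so $|T|\le m$ by Lemma~\ref{support}.

Now let $|S|=m$. The function $f=\prod_{i\in S}[a_i=0]$ on $A$ is the restriction of
a function in~$U$. Let $D$ be the product, over $i\in S$, of the operators that
subtract the value at $a_i=1$ from the value at $a_i=0$. Then $Df=1$, whereas $D$
annihilates every function that is independent of some coordinate in~$S$. Since $U$
is the sum of the spaces $U(G,\Delta)$, some orbit $\Delta$ satisfies
$T(\Delta)\supseteq S$, and hence $T(\Delta)=S$. Thus $\Omega'$ contains at least
$\binom Mm$ orbits of size~$3^m$.
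\end{proof}

{\bf Proof of Theorem~\ref{weak}.} Let $d=\dim P(G)$. By~\eqref{dim}
and~\eqref{orbit},
$$
3^m-1\le d<2M\cdot3^M .
$$
Since $m=3M/4$, the number $\binom Mm3^m$ is the largest of the $M+1$ terms in the
binomial expansion of $(1+3)^M$. By Theorem~\ref{exact}, every group whose polytope
is combinatorially equivalent to $P(G)$ has degree at least $4^M/(M+1)$. If
$3^c<4$, this exceeds $d^{\,c}$ for all sufficiently large~$k$.\qed

\section{Proof of Theorem~\ref{strong}}\label{secstrong}

For the first statement, choose for each nontrivial irreducible constituent one
orbit that affords it. The union of the chosen orbits gives a stably equivalent
representation. By~\eqref{dim} there are at most $d$ such constituents, and
by~\eqref{orbit} each orbit has at most $d+1$ points. The rest of the section is
devoted to the second statement.

Fix integers $s\ge2$, $r\ge1$, and $B\ge2$, and put
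$$
e=\binom{r+1}2,\qquad \nu=r+s(s-1),\qquad h=\binom{\nu+2}2 .
$$
Choose a prime $p$ with $eB^{s+1}<p\le2eB^{s+1}$. We consider polynomials over
$\F_p$ in the $\nu$ variables
$$
x_1,\ldots,x_r\quad\text{and}\quad y_{jt}\qquad(2\le j\le s,\ \ 0\le t<s).
$$
The group $V=\F_p^\nu$ acts on them by translating the variables. Let
$Q=V^s\rtimes C_s$ act on $s$-tuples of polynomials: the $j$th copy of $V$ acts on
the $j$th entry, and the cyclic group $C_s$ shifts the entries. Let $A$ be the
submodule of the tuples whose entries have degree at most~$2$, and let
$G=A\rtimes Q$. Then
\begin{equation}\label{orders}
|A|=p^{sh}\quad\text{and}\quad|G|=s\,p^{s(h+\nu)}.
\end{equation}

Below, $\mu$ runs over the $e$ monomials of degree $2$ in $x_1,\ldots,x_r$. Let $K$
be the set of integer vectors $w=(w_{j\mu})$, $2\le j\le s$, with
$0\le w_{j\mu}<B^s$. We write
$$
w_{j\mu}=\sum_{t=0}^{s-1}w_{j\mu t}B^t,\qquad 0\le w_{j\mu t}<B,
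$$
and use the standard inner product on these vectors. The squared length of a vector
in $K$ is a nonnegative integer less than $(s-1)eB^{2s}$. So for some~$\rho$, the
set $W=\{w\in K:\langle w,w\rangle=\rho\}$ satisfies
\begin{equation}\label{sphere}
|W|\ge\frac{B^{s(s-1)e-2s}}{(s-1)e}.
\end{equation}

For $w\in W$, let $z_w$ be the $s$-tuple all of whose entries equal the cubic form
$$
\sum_{j,\mu,t}w_{j\mu t}\,y_{jt}\,\mu .
$$
We have $qz_w-z_w\in A$ for all $q\in Q$. Hence $G$ acts on the set
$\Omega_w=z_w+A$ by the rule $(a,q)\omega=a+q\omega$, and $A$ is regular on it. This
action is faithful, because $Q$ acts faithfully on~$A$. Let $\Omega$ be the disjoint
union of the sets $\Omega_w$, $w\in W$.

\begin{theorem}\label{exact2}
If an action of $G$ on $\Omega'$ is stably equivalent to its action on~$\Omega$,
then $|\Omega'|\ge|\Omega|=|W|\,|A|$.
\end{theorem}

\begin{proof}
For $u\in K$, define a linear form $\lambda_u:A\to\F_p$ by
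$$
\lambda_u(f_1,\ldots,f_s)=f_1(0)+\sum_{j=2}^s\sum_\mu u_{j\mu}\cdot
(\text{the coefficient of $\mu$ in $f_j$}).
$$
Its kernel contains no nonzero $Q$-submodule. Indeed, let $(f_1,\ldots,f_s)$ belong
to a submodule contained in the kernel. Applying the first copy of $V$, we see that
$f_1$ is constant as a function on~$V$, and hence as a polynomial, since $p>2$. By
the action of $C_s$, all the $f_j$ are constants. Then the value of $\lambda_u$
is~$f_1$, so $f_1=0$, and using $C_s$ again we get $f_j=0$ for all~$j$.

Let $E\le Q$ be the product of the last $s-1$ copies of~$V$. Translations do not
change the quadratic part of a polynomial of degree at most~$2$, so $E$ fixes
every~$\lambda_u$. Let $\zeta$ be a primitive complex $p$th root of unity.

Suppose that $G$ acts on a set $\Delta$ on which $A$ is regular. Fix
$\delta\in\Delta$, and for $q\in Q$ let $\kappa(q)$ be the element of $A$ that takes
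$\delta$ to $q\delta$. The eigenspace of $A$ in $\C\Delta$ for the character
$\zeta^{\lambda_u}$ is the line spanned by
$\sum_{a\in A}\zeta^{-\lambda_u(a)}\,a\delta$. The group $AE$ acts on this line by
the linear character
\begin{equation}\label{char}
\theta_{u,\Delta}(a,q)=\zeta^{\lambda_u(a)+\lambda_u(\kappa(q))}.
\end{equation}
Thus $\theta_{u,\Delta}$ is the only linear character of $AE$ that occurs in
$\C\Delta$ and extends~$\zeta^{\lambda_u}$.

Let $q_{jt}\in E$ be the element that replaces $y_{jt}$ by $y_{jt}+1$ in the $j$th
entry of a tuple. The $j$th entry of $q_{jt}z_w-z_w$ is $\sum_\mu w_{j\mu t}\,\mu$,
and the other entries are zero. Therefore
\begin{equation}\label{value}
\theta_{u,\Omega_w}(q_{jt})=\zeta^{\sum_\mu u_{j\mu}w_{j\mu t}}.
\end{equation}
Note that $\C\Omega$ and $\C\Omega'$ have the same irreducible constituents as
$G$-modules, and hence also as $AE$-modules.\smallskip

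{\bf Claim.} {\it Let $\Delta\subseteq\Omega'$ be an orbit of $G$ on which $A$ is
regular. Then $\theta_{w,\Delta}=\theta_{w,\Omega_w}$ for at most one $w\in W$.}

\begin{proof}
For each $u\in K$, the character $\theta_{u,\Delta}$ occurs in~$\C\Omega$. So there
exists $w\in W$, depending on $u$, such that
$\theta_{u,\Delta}=\theta_{u,\Omega_w}$. By~\eqref{char} and~\eqref{value}, this
equality implies
\begin{equation}\label{cong}
\lambda_u(\kappa(q_{jt}))\equiv\sum_\mu u_{j\mu}w_{j\mu t}\pmod p
\qquad\text{for all }j,t.
\end{equation}
For fixed $j$ and $t$, the left-hand side is an affine function of $u$ modulo~$p$.
Taking $u=0$ shows that its constant term is zero. Taking the unit vectors for $u$
shows that the coefficient of $u_{j'\mu}$ is zero if $j'\ne j$, and that the
coefficient of $u_{j\mu}$ is congruent to an integer $b_{j\mu t}$ with
$0\le b_{j\mu t}<B$. These integers are the digits of a vector $b\in K$, and the
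left-hand side of~\eqref{cong} is congruent to $\sum_\mu u_{j\mu}b_{j\mu t}$ for
every $u\in K$.

Both this sum and the sum in~\eqref{cong} are nonnegative integers less than
$eB^{s+1}<p$. So they are equal whenever they are congruent. Multiplying by $B^t$
and summing over $j$ and $t$, we obtain, for all $u\in K$ and $w\in W$,
\begin{equation}\label{inner}
\theta_{u,\Delta}=\theta_{u,\Omega_w}\quad\Longrightarrow\quad
\langle u,b\rangle=\langle u,w\rangle .
\end{equation}
For $u=b$, this gives $\langle b,b\rangle=\langle b,w\rangle$ for some $w\in W$.
Hence $\langle b,b\rangle\le\rho$ by the Cauchy--Schwarz inequality. Now let $w\in W$
satisfy $\theta_{w,\Delta}=\theta_{w,\Omega_w}$. Then $\langle w,b\rangle=\rho$
by~\eqref{inner}, and
$$
\langle w-b,w-b\rangle=\langle b,b\rangle-\rho\le0 .
$$
Thus $w=b$.
\end{proof}

For each $w\in W$, the character $\theta_{w,\Omega_w}$ occurs in $\C\Delta_w$ for
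some orbit $\Delta_w$ of $G$ on~$\Omega'$. The kernel of $A$ on $\Delta_w$ is a
$Q$-submodule contained in the kernel of $\lambda_w$, so it is zero. By
Lemma~\ref{normal}(ii), $A$ is regular on~$\Delta_w$. Hence $|\Delta_w|=|A|$ and
$\theta_{w,\Delta_w}=\theta_{w,\Omega_w}$. By the Claim, the orbits $\Delta_w$ are
pairwise distinct.
\end{proof}

{\bf Proof of Theorem~\ref{strong}.} It remains to choose the parameters. We may
assume that $0<c<2$. For fixed $s$ and $r$, we have $\log p/\log B\to s+1$ as
$B\to\infty$. So~\eqref{orders} and~\eqref{sphere} give
$$
\liminf_{B\to\infty}\frac{\log|\Omega|}{\log|G|}\ \ge\
\frac{(s-1)e-2+(s+1)h}{(s+1)(h+\nu)} .
$$
For fixed $s$ and $r\to\infty$, we have $e/h\to1$ and $\nu/h\to0$, so the right-hand
side tends to $2s/(s+1)$. Choose $s$ with $2s/(s+1)>c$, and then $r$ such that the
right-hand side exceeds~$c$. For all sufficiently large $B$, the dimension $d$ of
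$P(G)$ satisfies $|\Omega|>|G|^c>d^{\,c}$ by~\eqref{dim}. By~\eqref{orbit}, it also
satisfies $d\ge|A|-1$, and so is unbounded. The required statement now follows from
Theorem~\ref{exact2}.\qed

\begin{remark}
The optimal exponent for combinatorial equivalence is not determined here. By
Theorems~{\rm\ref{weak}} and~{\rm\ref{strong}}, it lies between $\log_34$ and~$2$.
\end{remark}

\end{document}
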